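\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BF}{{\mathbb{F}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\BR}{{\mathbb{R}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\CD}{{\mathcal D}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CO}{{\mathcal O}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title[On the Boyle--Lind theorem]{On the Boyle--Lind theorem for nilpotent and polycyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Boyle--Lind theorem on nonexpansive hyperplanes from $\BZ^d$ to all finitely generated nilpotent groups: every action on an infinite compact metric space has a nonexpansive half-space defined by a character, and the origin lies in the convex hull of such characters. The same half-spaces decide which normal subgroups act expansively. For a polycyclic group, we show that every expansive action on an infinite compact metric space has a pair of points which is asymptotic along a half-space of an associated solvable Lie group. Finally, among finitely generated linear or solvable groups, characters of finite index subgroups suffice precisely for the virtually nilpotent ones.
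\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Throughout, $(X,d)$ is a compact metric space on which a group $G$ acts by homeomorphisms. We write $d_g(x,y)=d(g^{-1}x,g^{-1}y)$.

\subsection{Expansive subdynamics}
A subset $A\subset G$ is \emph{expansive} if there is $\delta>0$ such that any two distinct points $x,y\in X$ satisfy $d_g(x,y)>\delta$ for some $g\in A$. The action is expansive if $A=G$ is. A \emph{character} of $G$ is a nonzero homomorphism $\chi:G\to\BR$. We call it expansive or nonexpansive according to whether the half-space $\{\chi\le 0\}$ is expansive or not.

A classical theorem of Schwartzman \cite{Sch} says that for an action of $\BZ$ on an infinite space, neither half-line is expansive. Boyle and Lind \cite{BL} found its counterpart for $\BZ^d$: if $X$ is infinite, then there is a hyperplane in $\BR^d$ none of whose bounded neighborhoods is expansive. Equivalently, there is a nonexpansive character \cite{ELMW}. They also proved that each nonexpansive proper subspace lies in a nonexpansive hyperplane. These two facts are the basis of the theory of expansive subdynamics, and are standard tools in multidimensional symbolic dynamics; see \emph{e.g.}~\cite{Hoc, CK}.

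Much less is known for nonabelian groups. Donoso, Maass, and Petite \cite{DMP} obtained a version for general groups in which half-spaces are replaced by horoballs. For $\BZ^d$, they showed moreover that the origin is a convex combination of nonexpansive characters. Horoballs, however, depend on a metric, and in general they have no algebraic description. This leaves the following problem.

\begin{question}\label{Q}
For which groups does the Boyle--Lind theorem hold with half-spaces defined by characters? What replaces these half-spaces when it fails?
\end{question}

Prusik \cite{Pru} treated the discrete Heisenberg groups. He proved that, for infinite $X$, the center is not expansive and some vertical hyperplane is not expansive. To our knowledge, the case of a general nilpotent group has remained open.

\subsection{Nilpotent groups}
Our first result settles this case.

\begin{thm}\label{thmA}
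Let $G$ be an infinite finitely generated nilpotent group, and assume that $X$ is infinite.
\begin{enumerate}
\item[(a)] There is a nonexpansive character of $G$.
\item[(b)] No subgroup with finite image in $G/[G,G]$ is expansive.
\item[(c)] The origin of $\mathrm{Hom}(G,\BR)$ is a convex combination of nonexpansive characters.
\end{enumerate}
\end{thm}

Part (b) is sharp: a subgroup with infinite image in $G/[G,G]$ is expansive for the action on $\{0,1\}^\BZ$ given by a suitable map $G\to\BZ$.

The second theorem of Boyle and Lind also extends. Here only the quotient is required to be nilpotent.

\begin{thm}\label{thmB}
Let $G$ be a finitely generated group, and let $N$ be a normal subgroup with $G/N$ infinite and nilpotent. Then $N$ is expansive if and only if every character of $G$ vanishing on $N$ is expansive.
\end{thm}

In particular, if the commutator subgroup of a finitely generated group is expansive, then so is every term of its lower central series.

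Among linear or solvable groups, Theorem \ref{thmA} gives the complete answer to the first half of Question \ref{Q}.

\begin{thm}\label{thmC}
Let $G$ be an infinite finitely generated group which is linear over a field or virtually solvable. The following are equivalent:
\begin{enumerate}
\item[(i)] for every action of $G$ on an infinite compact metric space, some finite index subgroup has a nonexpansive character;
\item[(ii)] $G$ is virtually nilpotent.
\end{enumerate}
\end{thm}

\subsection{Polycyclic groups}
For polycyclic groups, exactly one more kind of half-space is needed.

Let $S$ be a simply connected solvable Lie group which is \emph{completely solvable}, \emph{i.e.}, all operators $\ad Y$ on its Lie algebra have real eigenvalues. A \emph{half-space} of $S$ is a set
\[
\{s\in S\,|\, s\cdot 0\ge t\}\quad\textrm{or}\quad \{s\in S\,|\, s\cdot 0\le t\},\qquad t\in\BR,
\]
associated with a transitive action of $S$ on $\BR$ by affine maps. Its boundary is a coset of a subgroup of codimension one. The image of $S$ in $\Aff(\BR)$ is either the group of translations or the $ax+b$ group. For nilpotent $S$ only translations occur, so all half-spaces come from characters. For the group $\mathrm{Sol}$ with its usual coordinates, the half-spaces are those bounded by the level sets of $x$, $y$, or $z$.

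Let $K$ be a compact group of automorphisms of $S$, and fix a Riemannian metric on $S$ invariant under $S\rtimes K$. This group permutes the half-spaces. We denote by $o\in S$ the identity element, viewed as a base point. Given a homomorphism $G\to S\rtimes K$, we say that $x,y\in X$ are \emph{asymptotic along} a half-space $H$ if
\[
d_g(x,y)\to 0\quad\textrm{as}\quad \dist(g\cdot o,\,S\setminus H)\to\infty.
\]

\begin{thm}\label{thmD}
Let $G$ be a cocompact lattice in $S\rtimes K$ acting expansively on an infinite space $X$. Then there are two distinct points of $X$ which are asymptotic along a half-space of $S$.
\end{thm}

This covers every polycyclic group up to finite index. Indeed, such a group is virtually a cocompact lattice in a simply connected solvable Lie group \cite[Theorem 4.28]{Rag}. The latter acts simply transitively on a completely solvable group $S$, its real shadow, through some $S\rtimes K$; see \cite{GW, CKLNO}. Expansiveness passes to subgroups of finite index.

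\subsection{Relation to earlier arguments}
We deduce Theorems \ref{thmB} and \ref{thmD} from a statement about closed subsets of $S$ in which no dynamics appears, Theorem \ref{thmG} below. Its Euclidean case is the argument with large balls of \cite{BL}. In general, that argument only yields a closed set of directions in an abelian normal subgroup. The set is invariant under conjugation, and therefore contains a common eigenvector. We show that this eigenvector either defines a half-space of $S$, or is ruled out by the distortion of commutators.

Distortion was used to constrain expansive systems by Cyr, Franks, Kra, and Petite \cite{CFKP}. The counting argument at the end of Section \ref{Sec3} is the classical one for Schwartzman's theorem; compare \cite{DMP}. The two kinds of half-spaces are familiar from Lawson's work on maximal subsemigroups of solvable Lie groups \cite{Law}.

\section{Closed subsets of solvable Lie groups}\label{Sec1}

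\subsection{Sparse systems}
Let $S$ be simply connected and completely solvable, with a left invariant Riemannian metric. We write $|s|=\dist(1,s)$. Balls are open unless stated otherwise.

Let $\CK(S)$ be the space of closed subsets of $S$, including $\emptyset$, with the Chabauty topology. It is compact and metrizable. If $D_n\to D$, then every point of $D$ is a limit of points of $D_n$, and every accumulation point of a sequence $p_n\in D_n$ lies in $D$.

A \emph{system} on $S$ is a closed subset $\CD\subset\CK(S)$ invariant under left translations. It is \emph{sparse} if, for every $R$, some nonempty member of $\CD$ misses a ball of radius $R$.

\begin{thm}\label{thmG}
Every sparse system has a nonempty member contained in a bounded neighborhood of a half-space.
\end{thm}

We prove this in Section \ref{Sec1.4} by induction on $\dim S$.

Let $W\subset S$ be a closed connected normal subgroup. We give $S/W$ the metric for which $\pi:S\to S/W$ is a Riemannian submersion, so that
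\[
\dist(s,\pi^{-1}(A))=\dist(\pi(s),A),\qquad A\subset S/W.
\]
Let $\CD/W$ be the closure in $\CK(S/W)$ of the family of sets $\overline{\pi(D)}$ with $D\in\CD$. It is a system on $S/W$.

\begin{lem}\label{lemquot}
Every nonempty member of $\CD/W$ contains $\pi(D)$ for some nonempty $D\in\CD$.
\end{lem}

\begin{proof}
Write the member as $\lim\overline{\pi(D_n)}$, and choose $p_n\in D_n$ with $\pi(p_n)$ convergent. Left translation by an element of $W$ does not change $\pi(D_n)$, so we may assume that $(p_n)$ is bounded. Any subsequential limit $D$ of $(D_n)$ has the required property.
\end{proof}

The preimage of a half-space is a half-space. Hence the conclusion of Theorem \ref{thmG} for $\CD/W$ implies it for $\CD$.

\subsection{Slices along an abelian normal subgroup}\label{Sec1.2}
In Sections \ref{Sec1.2} and \ref{Sec1.3} we assume that $W$ is abelian, that $\CD$ is sparse, and that $\CD/W$ is not sparse. We view $W$ as a Euclidean vector space, on which $S$ acts by $\Ad(s)w=sws^{-1}$.

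Fix $R$ such that $\pi(D)$ meets every ball of radius $R$, for every nonempty $D\in\CD$. For such $D$ and $s\in S$, the slice
\[
E_s(D)=\{w\in W\,|\,\dist(ws,D)<R\}
\]
is nonempty. Directly from the definition,
\begin{equation}\label{slices}
\begin{gathered}
E_{ws}(D)=E_s(w^{-1}D)=E_s(D)-w\qquad (w\in W),\\
E_1(s^{-1}D)=\Ad(s^{-1})E_s(D).
\end{gathered}
\end{equation}
Since the inequality in the definition is strict, we also have
\begin{equation}\label{semicont}
D_n\to D,\quad w\in E_1(D)\quad\Longrightarrow\quad w\in E_1(D_n)\ \textrm{ for large } n.
\end{equation}
For a linear form $c\in W^*$, we set
\[
f_{D,c}(s)=\inf_{w\in E_s(D)}c(w)\in[-\infty,\infty).
\]

\begin{lem}\label{lemlip}
The function $f=f_{D,c}$ is either identically $-\infty$ or everywhere finite. In the second case, there is a constant $C$ such that
\[
|f(su)-f(s)|\le C\,\|c\circ\Ad(s)\|,\qquad s,u\in S,\quad |u|\le1.
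\]
\end{lem}

\begin{proof}
We first show that there is $C_0$ with the following property. If $p\in D\in\CD$, and if $z\in S/W$ satisfies $\dist(\pi(p),z)\le R+1$, then there is $p'\in D$ with
\begin{equation}\label{lift}
\dist(p,p')\le C_0,\qquad \dist(\pi(p'),z)<R.
\end{equation}
Suppose not. After translating $p$ to $1$, we get members $D_n\ni 1$ and a bounded sequence $z_n$ for which (\ref{lift}) has no solution with $C_0=n$. Pass to limits $D$ and $z$. As $D$ is nonempty, it has a point $p'$ with $\dist(\pi(p'),z)<R$. Points of $D_n$ converging to $p'$ give a contradiction.

Now let $w\in E_s(D)$ and $|u|\le1$. Choose $p\in D$ with $\dist(ws,p)<R$, and apply (\ref{lift}) with $z=\pi(su)$. There is then $w'\in W$ with $\dist(w'su,p')<R$. Thus $w'\in E_{su}(D)$ and
\[
\dist(ws,w's)\le 2R+C_0+1.
\]
So $\Ad(s^{-1})(w'-w)$ lies in a fixed compact subset of $W$, which gives
\[
f(su)\le f(s)+C\,\|c\circ\Ad(s)\|.
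\]
The reverse inequality, with a larger constant, follows on replacing $(s,u)$ by $(su,u^{-1})$. Since the elements $u$ generate $S$, both assertions follow.
\end{proof}

\subsection{Admissible linear forms}\label{Sec1.3}
We call a nonzero form $c\in W^*$ \emph{admissible} if $f_{D,c}$ is finite for some nonempty $D\in\CD$.

\begin{prop}\label{propeigen}
There are an admissible form $c$ and a continuous homomorphism $\alpha:S\to\BR$ such that $c\circ\Ad(s)=e^{\alpha(s)}c$ for all $s\in S$.
\end{prop}

\begin{proof}
Let $\Sigma$ be the set of admissible forms in the sphere $(W^*\setminus 0)/\BR_{>0}$. We check that $\Sigma$ is nonempty, closed, and $S$-invariant.

As $\CD$ is sparse, it has nonempty members $D_n$ with $\dist(1,D_n)\to\infty$. Let $w_n$ be a point of smallest Euclidean norm in $\overline{E_1(D_n)}$. Then $\|w_n\|\to\infty$ and $\dist(1,w_n^{-1}D_n)\le R$. Along a subsequence, $w_n^{-1}D_n$ converges to a nonempty $D\in\CD$, and $w_n/\|w_n\|$ converges to a unit vector $v$. By (\ref{slices}) and (\ref{semicont}), any $w\in E_1(D)$ satisfies $\|w+w_n\|\ge\|w_n\|$ for large $n$. Hence $\langle v,w\rangle\ge0$, and $\langle v,-\rangle$ is admissible.

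Next, let $c_n\to c\ne0$ with $f_{D_n,c_n}$ finite. After translating $D_n$ by an element of $W$, we may assume that $0\in E_1(D_n)$ and that $c_n\ge-1$ on $E_1(D_n)$. A subsequential limit $D$ is nonempty, and $c\ge-1$ on $E_1(D)$ by (\ref{semicont}). So $\Sigma$ is closed. It is invariant because (\ref{slices}) gives
\[
f_{s^{-1}D,\,c\circ\Ad(s)}(1)=f_{D,c}(s).
\]

It remains to find a fixed point of $S$ in $\Sigma$. This is the fixed point theorem for real triangular groups \cite{Vin}, whose proof we recall. Choose a complete flag of ideals $0=\mathfrak{s}_0\subset\mathfrak{s}_1\subset\cdots$ in the Lie algebra $\mathfrak{s}$, and let $\Sigma_i\subset\Sigma$ be the fixed locus of $\exp\mathfrak{s}_i$. It is closed and $S$-invariant. Take $Y\in\mathfrak{s}_{i+1}\setminus\mathfrak{s}_i$ and $[c]\in\Sigma_i$. Since $\ad Y$ has real eigenvalues, its Jordan form shows that $[c\circ e^{t\ad Y}]$ converges as $t\to+\infty$. The limit lies in $\Sigma_{i+1}$. By induction, all the $\Sigma_i$ are nonempty.
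\end{proof}

Fix $c$ as in the proposition, and $D$ such that $f=f_{D,c}$ is finite. By (\ref{slices}) and Lemma \ref{lemlip}, we have
\begin{equation}\label{feq}
f(ws)=f(s)-c(w),\qquad |f(su)-f(s)|\le Ce^{\alpha(s)}
\end{equation}
for $w\in W$ and $|u|\le1$. Moreover $0\in E_p(D)$ for $p\in D$, so
\begin{equation}\label{fneg}
f\le0\quad\textrm{on } D.
\end{equation}

\subsection{Proof of Theorem \ref{thmG}}\label{Sec1.4}
The trivial group carries no sparse system. If $S$ is abelian, we may therefore apply Proposition \ref{propeigen} with $W=S$. It gives a nonzero linear form which is bounded below on a nonempty member of $\CD$, as required.

Assume that $S$ is not abelian. The group $S'=[S,S]$ is nilpotent, say of class $k\ge1$. Let $W$ be the last nontrivial term of its lower central series. This is a closed connected abelian normal subgroup of $S$. If $\CD/W$ is sparse, we conclude by induction and Lemma \ref{lemquot}. Otherwise we obtain $c$, $\alpha$, $D$, and $f$ satisfying (\ref{feq}) and (\ref{fneg}). There are three cases, of which the first two are impossible.

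\medskip
\noindent{\bf Case 1: $k\ge2$.}
Choose $Y_1,\dots,Y_k$ in the Lie algebra of $S'$ such that
\[
b=c\big([Y_1,[Y_2,\dots,Y_k]]\big)\ne0.
\]
Let $w_t\in W$ be the corresponding iterated commutator of the elements $\exp(tY_i)$. Then $c(w_t)=bt^k$. On the other hand, $w_t$ is a product of $O(t)$ elements of $S'$ of length at most $1$, and $\alpha$ vanishes on $S'$. Hence (\ref{feq}) yields
\[
|b|\,t^k=|f(w_t)-f(1)|=O(t)\qquad (t\to+\infty),
\]
a contradiction.

\medskip
\noindent{\bf Case 2: $k=1$ and $\alpha=0$.}
Now $W=S'$, and $S/\Ker(c)$ is nilpotent of class $2$. Choose $Y_1,Y_2\in\mathfrak{s}$ with $b=c([Y_1,Y_2])\ne0$. The commutator $w_t$ of $\exp(tY_1)$ and $\exp(tY_2)$ satisfies $c(w_t)=bt^2$, and we reach the same contradiction.

\medskip
\noindent{\bf Case 3: $k=1$ and $\alpha\ne0$.}
The group $S/\Ker(c)$ is an extension of the vector group $A=S/W$ by a line, on which it acts through $e^\alpha$. The extension splits. Indeed, if $\alpha(\exp Y)=1$, then $\ad Y$ is a projection of $\mathfrak{s}/\Ker(c)$ onto the line, and its kernel is a complementary subalgebra. Therefore there is a continuous function $\tau:S\to\BR$ with
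\[
\tau(ss')=\tau(s)+e^{\alpha(s)}\tau(s'),\qquad \tau|_W=c.
\]
The formula $s\cdot t=\tau(s)+e^{\alpha(s)}t$ defines a transitive affine action on $\BR$, so the sets $\{\tau\ge t\}$ are half-spaces.

By (\ref{feq}), the function $F=f+\tau$ descends to $A$, and
\[
|F(a')-F(a)|\le C_1e^{\alpha(a)}\quad\textrm{whenever}\quad \dist(a,a')\le1.
\]
Take a unit vector $v\in A$ with $\alpha(v)<0$. For each $a$, the sequence $F(a+jv)$ converges geometrically as $j\to+\infty$. Its limit $t_0$ does not depend on $a$, since parallel rays stay at bounded distance. Summing the geometric series gives
\[
|F(a)-t_0|\le C_2e^{\alpha(a)},\qquad a\in A.
\]
Together with (\ref{fneg}), this shows that
\[
\tau(p)\ge t_0-C_2e^{\alpha(p)},\qquad p\in D.
\]
Choose $w_0\in W$ with $c(w_0)=C_2$. Then $\tau(pw_0)\ge t_0$ for all $p\in D$. Thus $D$ lies within distance $|w_0|$ of the half-space $\{\tau\ge t_0\}$. \qed

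\section{Asymptotic pairs and Proof of Theorems \ref{thmB} and \ref{thmD}}\label{Sec2}

\subsection{The system of an expansive action}\label{Sec2.1}
Assume that the action of $G$ on $X$ is expansive with constant $\delta$. By compactness of $\{(x,y)\,|\,d(x,y)\ge\epsilon\}$, for each $\epsilon>0$ there is a finite set $F_\epsilon\subset G$ such that
\begin{equation}\label{uniform}
d_h(x,y)\le\delta\ \textrm{ for all } h\in gF_\epsilon\quad\Longrightarrow\quad d_g(x,y)<\epsilon.
\end{equation}

Let $\varphi:G\to S\rtimes K$ be a homomorphism, possibly with infinite kernel, such that $S\rtimes K=Q\,\varphi(G)$ for a compact set $Q$. To distinct points $x,y\in X$ we attach the nonempty closed set
\[
D(x,y)=\overline{\{g\cdot o\,|\,d_g(x,y)\ge\delta\}}\subset S.
\]
Note that $D(gx,gy)=g\cdot D(x,y)$. Let $\CD_0$ be the closure of this family in $\CK(S)$, and put
\[
\CD=(S\rtimes K)\cdot\CD_0=Q\cdot\CD_0.
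\]
The second expression shows that $\CD$ is compact. Hence it is a system.

\begin{lem}\label{lempair}
For every nonempty $D\in\CD$, there are $a\in S\rtimes K$ and distinct points $x,y\in X$ such that
\[
d_g(x,y)\to0\quad\textrm{as}\quad\dist(g\cdot o,\,aD)\to\infty.
\]
\end{lem}

\begin{proof}
We may assume that $D=\lim D(x_n,y_n)$. Choose $g_n\in G$ such that $d_{g_n}(x_n,y_n)\ge\delta$ and $g_n\cdot o$ stays bounded. Along a subsequence, $\varphi(g_n)^{-1}$ converges to some $a\in S\rtimes K$, and
\[
(x_n',y_n')=(g_n^{-1}x_n,\,g_n^{-1}y_n)
\]
converges to a pair $(x,y)$ with $d(x,y)\ge\delta$. Then $D(x_n',y_n')\to aD$. If $g\cdot o\notin aD$, we have $d_g(x_n',y_n')<\delta$ for large $n$, and so $d_g(x,y)\le\delta$. The lemma now follows from (\ref{uniform}), because $gF_\epsilon\cdot o$ lies within a distance of $g\cdot o$ which is independent of $g$.
\end{proof}

\begin{prop}\label{propdyn}
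Assume that the set $\{g\,|\,g\cdot o\in B\}$ is nonexpansive for every ball $B\subset S$. Then two distinct points of $X$ are asymptotic along a half-space of $S$.
\end{prop}

\begin{proof}
By assumption, every ball is missed by some $D(x,y)$. So $\CD$ is sparse, and Theorem \ref{thmG} gives a nonempty $D\in\CD$ in a bounded neighborhood of a half-space $H$. The points provided by Lemma \ref{lempair} are asymptotic along the half-space opposite to $aH$.
\end{proof}

\subsection{Proof of Theorem \ref{thmD}}
Since $G$ is discrete and $K$ is compact, the sets $\{g\,|\,g\cdot o\in B\}$ are finite. An infinite compact metric space contains distinct points which are arbitrarily close, so no finite set is expansive. We conclude by Proposition \ref{propdyn}. \qed

\subsection{Proof of Theorems \ref{thmB} and \ref{thmA} (a,b)}
We begin with an observation. Suppose that $\chi$ is a character, and that $x\ne y$ satisfy
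\begin{equation}\label{asym}
d_g(x,y)\to0\quad\textrm{as}\quad\chi(g)\to-\infty.
\end{equation}
Then $\chi$ is nonexpansive. Indeed $d_g(hx,hy)=d_{h^{-1}g}(x,y)$, which is uniformly small on $\{\chi\le0\}$ when $\chi(h)$ is large.

If $N$ is expansive, so is every half-space containing it. Conversely, assume that all characters vanishing on $N$ are expansive. Such characters exist, as $G/N$ is infinite, finitely generated, and nilpotent. In particular the action of $G$ is expansive.

Let $S$ be the real Malcev completion of $G/N$ modulo its finite torsion subgroup, let $K$ be trivial, and let $\varphi:G\to S$ be the natural map. Its image is a cocompact lattice, and the preimage of a ball is contained in $NF$ for some finite set $F$. By uniform continuity of the elements of $F^{-1}$, if $NF$ is expansive then so is $N$.

Hence, if $N$ were nonexpansive, Proposition \ref{propdyn} would apply. All half-spaces of $S$ come from characters. We would obtain (\ref{asym}) for a character of $G$ vanishing on $N$, a contradiction. This proves Theorem \ref{thmB}.

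Theorem \ref{thmA} (a) is the case $N=\{1\}$. Part (b) follows, since a subgroup with finite image in $G/[G,G]$ lies in the kernel of every character. \qed

\section{Convex hulls and Proof of Theorem \ref{thmA} (c)}\label{Sec3}

\subsection{Spreading systems}
In this section $S$ is nilpotent. For a system $\CD$ and subsets $A,B\subset S$, we write $A\vdash B$ if every member of $\CD$ which misses $A$ also misses $B$. This is the analogue of the coding relation of \cite{BL}. It is transitive, and is compatible with unions and left translations. We say that $\CD$ \emph{spreads} if there is a nonempty bounded open set $B$ such that, for every bounded set $B'$, we have $B\vdash sB'$ for some $s\in S$.

Let $\Sigma(\CD)$ be the set of unit linear forms on $S/[S,S]$ which are bounded below on some nonempty member of $\CD$. It is closed: given $\chi_n\to\chi$, translate the corresponding members so that $1\in D_n\subset\{\chi_n\ge-1\}$, and pass to a limit.

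\begin{prop}\label{propspread}
If the convex hull of $\Sigma(\CD)$ does not contain the origin, then $\CD$ spreads.
\end{prop}

We need the following fact about positive words.

\begin{lem}\label{lemwords}
Let $\Omega\subset S$ be a nonempty open set. There is $\kappa>0$ such that, for all large $n$, the set $\Omega\cup\Omega^2\cup\dots\cup\Omega^n$ contains a ball of radius $\kappa n$.
\end{lem}

\begin{proof}
Choose a basis $Y_1,\dots,Y_r$ of $\mathfrak{s}$ with $\exp Y_i\in\Omega$. As $\Omega$ is open,
\begin{equation}\label{powers}
\exp(tY_i)\in\Omega^{\lceil t\rceil}\quad\textrm{for all large } t.
\end{equation}
Let $\widetilde S\to S$ be the free nilpotent Lie group of the same class on the generators $Y_i$, with its dilations and its Carnot--Carath\'eodory metric. The one-parameter groups of the $Y_i$ generate $\widetilde S$, so some map
\[
\BR^m\to\widetilde S,\qquad (t_1,\dots,t_m)\mapsto\exp(t_1Y_{i_1})\cdots\exp(t_mY_{i_m})
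\]
is a submersion at some point. Being polynomial, it is a submersion at a point of $(1,2)^m$, and the image of this cube contains a ball. By dilation, the image of $(T,2T)^m$ contains a ball of radius proportional to $T$. The same holds for its projection to $S$, because paths in $S$ have horizontal lifts of comparable length. By (\ref{powers}), for large $T$ this projection consists of products of at most $m(2T+1)$ elements of $\Omega$.
\end{proof}

\subsection{Proof of Proposition \ref{propspread}}
We use induction on the nilpotency class $k$ of $S$.

Assume first that $S$ is a Euclidean space. Since $\Sigma(\CD)$ is compact, there is $v\in S$ with $\chi(v)<-1$ for all $\chi\in\Sigma(\CD)$. It suffices to show that, for large $\rho$,
\[
B(0,\rho+1)\vdash\overline B(tv,\rho+t)\quad\textrm{for all } t\ge0.
\]
Suppose that $D\in\CD$ violates this. Let $t>0$ be the first time at which the closed ball meets $D$, let $p$ be a point of contact, and let $\nu$ be the outward unit normal there. The function $t'\mapsto\|p-t'v\|-\rho-t'$ is positive on $[0,t)$ and vanishes at $t$. Differentiating at $t$ gives $\langle\nu,v\rangle\ge-1$. The set $D-p$ contains $0$ and misses $B(-\rho\nu,\rho)$. If this happened for arbitrarily large $\rho$, a limit would give a form $\chi=\langle\nu_\infty,-\rangle$ in $\Sigma(\CD)$ with $\chi(v)\ge-1$, which is impossible.

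Now let $k\ge2$, and let $W$ be the last nontrivial term of the lower central series of $S$. It is central. Write $W_m$ for the closed Euclidean ball of radius $m$ in $W$, and $U_r$ for the ball of radius $r$ about $1$ in $S$. Iterated commutators, as in Case 1 of Section \ref{Sec1.4}, give a constant $\eta>0$ with
\begin{equation}\label{distortion}
W_{\eta r^k}\subset U_r\quad\textrm{for all large } r.
\end{equation}

By Lemma \ref{lemquot} we have $\Sigma(\CD/W)\subset\Sigma(\CD)$, so $\CD/W$ spreads. Hence there are a nonempty bounded open set $B\subset S$ and $s\in S$ such that $BW\vdash s\,\overline{U_1B}$. In fact
\[
BW_b\vdash s\,\overline{U_1B}
\]
for some $b>0$. Otherwise there would be members $D_n$ missing $BW_n$ and meeting the compact set $s\,\overline{U_1B}$; a limit would miss the open set $BW$ and still meet $s\,\overline{U_1B}$.

Put $\Omega=sU_1$. Translating by elements of $W_m$, we obtain $BW_{m+b}\vdash uBW_m$ for all $u\in\Omega$ and $m\ge0$. By transitivity, $BW_{m+nb}\vdash hBW_m$ whenever $h$ is a product of at most $n$ elements of $\Omega$. So Lemma \ref{lemwords} provides, for every large $n$, an element $h_n$ with
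\begin{equation}\label{grow}
BW_{m+nb}\vdash h_nU_{\kappa n}BW_m,\qquad m\ge0.
\end{equation}
Since $k\ge2$, we can fix a large $n_0$ with $\eta(\kappa n_0)^k\ge n_0b+1$. Then (\ref{distortion}) and (\ref{grow}) give
\[
BW_{m+n_0b}\vdash h_{n_0}BW_{m+n_0b+1},\qquad m\ge0.
\]
Iterating, we see that $BW_{n_0b}\vdash h_{n_0}^jBW_{n_0b+j}$ for all $j$. Finally we apply (\ref{grow}) with $m=0$ and $n$ arbitrarily large. It follows that $\CD$ spreads, with the bounded open set $BW_{n_0b}$. \qed

\subsection{Proof of Theorem \ref{thmA} (c)}
If the action is not expansive, then all characters are nonexpansive and there is nothing to prove. Otherwise, let $S$ be the real Malcev completion of $G$ modulo torsion, and let $\CD$ be the system of Section \ref{Sec2.1} with $K$ trivial. By Lemma \ref{lempair}, every $\chi\in\Sigma(\CD)$ satisfies (\ref{asym}) for some pair of distinct points. So $\Sigma(\CD)$ consists of nonexpansive characters.

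Suppose that the origin is not in its convex hull. Then $\CD$ spreads by Proposition \ref{propspread}. Let $B$ be as in the definition of spreading, and let $F\subset G$ be its preimage, a finite set. Cover $X$ by finitely many sets $X_1,\dots,X_M$ such that $d_h(x,y)<\delta$ for all $h\in F$ and $x,y\in X_i$. For distinct $x,y\in X_i$, the set $D(x,y)$ misses $B$.

Let $\epsilon>0$. As the image of $G$ is cocompact in $S$, every sufficiently large ball contains a set of the form $gF_\epsilon\cdot o$. Hence $B\vdash gF_\epsilon\cdot o$ for some $g\in G$. By (\ref{uniform}), the sets $g^{-1}X_i$ have diameter at most $\epsilon$. They cover $X$, and $M$ does not depend on $\epsilon$. So $X$ has at most $M$ points, a contradiction. \qed

\section{Coset shifts and Proof of Theorem \ref{thmC}}

The implication (ii) $\Rightarrow$ (i) is Theorem \ref{thmA} (a) for a nilpotent subgroup of finite index. We prove the converse by exhibiting an action for which (i) fails.

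\subsection{Coset shifts}
We call a subgroup $L\subset G$ \emph{full} if, for every finite index subgroup $G_0\subset G$, no character of $G_0$ vanishes on $L\cap G_0$. Conjugates of a full subgroup are full.

\begin{lem}\label{lemcoset}
If $L$ is full and has infinite index, then the action of $G$ on the infinite space $X=\{0,1\}^{G/L}$ violates (i).
\end{lem}

\begin{proof}
Let $\chi$ be a character of a finite index subgroup $G_0$, and let $F\subset G/L$ be a finite set meeting every $G_0$-orbit. The character $\chi$ is nonzero on the $G_0$-stabilizer of each point of $F$. Therefore
\[
\{g\in G_0\,|\,\chi(g)\le0\}\cdot F=G/L.
\]
Choose $\delta>0$ such that points at distance at most $\delta$ agree on $F$. If $d_g(x,y)\le\delta$ whenever $\chi(g)\le0$, then $x$ and $y$ agree on all of $G/L$. So $\chi$ is expansive.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
Assume that $G$ is not virtually nilpotent. By Lemma \ref{lemcoset}, it is enough to find a full subgroup of infinite index.

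If $G$ is linear and not virtually solvable, it has a maximal subgroup $L$ of infinite index by the theorem of Margulis--Soifer \cite{MS}. By maximality, $L$ surjects onto every finite quotient of $G$. It follows that $L\cap G_0$ surjects onto every finite quotient of $G_0$, for any $G_0$ of finite index. Hence it surjects onto the finitely generated abelian group $G_0/[G_0,G_0]$, and $L$ is full.

Now let $G$ be virtually solvable. By a theorem of Groves \cite{Gro} (see also \cite{Bre}), there are a finite index subgroup $G_1$, a field $E$, and a homomorphism $\rho:G_1\to\Aff(E)$ whose image is not virtually nilpotent. This image contains a nonzero translation $b$, as well as an element $\gamma$ whose multiplier $\lambda$ has infinite order. Only these two properties will be used.

We may assume that $E$ is a global field. To see this, let $\CO'$ be a finitely generated subring of $E$ containing $b^{-1}$ and all coefficients of $\rho$. We need a homomorphism from $\CO'$ to a global field under which $\lambda$ keeps infinite order. In characteristic $p$, the element $\lambda$ is transcendental, and we take a residue field of $\CO'\otimes_{\BF_p[\lambda]}\BF_p(\lambda)$ at a maximal ideal. In characteristic zero, we take a residue field of $\CO'\otimes\BQ$ at a maximal ideal. If $\lambda$ is transcendental, Chevalley's theorem allows us to choose this ideal so that $\lambda$ maps to an integer greater than $1$.

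Let $\Gamma=\rho(G_1)$, let $A\subset E$ be its group of translations, and let $\CO\subset E$ be the ring generated by the multipliers. Then $A$ is infinite. It is a finitely generated $\CO$-module, since $\Gamma$ is finitely generated and $\Gamma/A$ is abelian. Nonzero ideals in a finitely generated subring of a global field have finite index, so
\begin{equation}\label{finite}
A/(\lambda^m-1)A\ \textrm{ is finite for all } m\ge1.
\end{equation}

Let $t_0\in E$ be the fixed point of $\gamma$, and let $L\subset G_1$ be its stabilizer. It has infinite index because $A$ is infinite. The conjugates of $\gamma$ lie in $A\gamma$, and so their fixed points satisfy
\[
\Gamma\cdot t_0\subset t_0+(1-\lambda)^{-1}A.
\]
By (\ref{finite}), the right-hand side is a finite union of $A$-orbits. Thus $A\rho(L)$ has finite index in $\Gamma$.

To show that $L$ is full, let $\chi:G_0\to\BR$ be a homomorphism vanishing on $L\cap G_0$. We may assume $G_0\subset G_1$. As $\Ker(\rho)\subset L$, the map $\chi$ factors through $\Gamma_0=\rho(G_0)$. Put $A_0=A\cap\Gamma_0$, and choose $m\ge1$ with $\gamma^m\in\Gamma_0$. Then $\chi$ vanishes on
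\[
[\gamma^m,A_0]=(\lambda^m-1)A_0,
\]
which has finite index in $A$ by (\ref{finite}). It therefore vanishes on $A_0$. The groups $A_0$ and $\rho(L\cap G_0)$ generate a finite index subgroup of $\Gamma_0$, and so $\chi=0$. \qed

\begin{rmk}
The assumption that $G$ is linear or virtually solvable served only to produce a full subgroup of infinite index. We do not know whether Theorem \ref{thmC} holds for all infinite finitely generated groups.
\end{rmk}

\end{document}
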